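\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ANV}{ANV}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Non-hyperuniformity of strictly jammed packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

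\begin{abstract}
We disprove, in the plane and in space, the conjecture of Torquato and Stillinger that every strictly jammed saturated packing of congruent balls is hyperuniform. In both dimensions we show that such packings can reproduce the large-scale density fluctuations of an arbitrary invariant random subset of a lattice. In particular they can have positive asymptotic number variance, and they can be anti-hyperuniform quasicrystals. In the plane we also construct a counterexample without Bragg peaks. All examples are explicit and have no rattlers.
\end{abstract}

\maketitle

\section{Introduction}

An invariant point process $\Lambda$ in $\R^d$ is \emph{hyperuniform} if the variance of the number of its points in the ball $B_R$ is $o(R^d)$. The 2003 article \cite{TS03} which introduced this notion also proposed a mechanical cause for it.

\begin{conjecture}[Torquato--Stillinger]\label{Conj}
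Every strictly jammed saturated infinite packing of congruent balls is hyperuniform.
\end{conjecture}

Here \emph{saturated} means that there is no room for another ball. \emph{Strictly jammed} means that the balls cannot move, even if the container may be deformed without increasing its volume. In particular there are no loose balls, or ``rattlers''. Saturation is needed because a close-packed crystal with sparse random vacancies remains strictly jammed \cite{SST,Tor}.

The conjecture underlies the expectation that maximally random jammed packings are hyperuniform; see the survey \cite{Tor}. This expectation has been both supported \cite{DST} and questioned \cite{IB,WOT} by simulations. Simulated packings typically contain rattlers and are only approximately jammed \cite{AZHT}, so they do not decide the conjecture. To our knowledge no counterexample was known in any dimension.

Bj\"orklund and Hartnick \cite{BH} showed that strong geometric order does not imply hyperuniformity. They found anti-hyperuniform cut-and-project processes, and Meyerian point processes whose asymptotic number variance
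\[
\ANV(\Lambda)=\lim_{R\to\infty}\frac{\Var(\#(\Lambda\cap B_R))}{\Vol_d(B_R)}
\]
is positive. Their examples are jammed only in the weak sense of having bounded holes. We show that both phenomena occur among strictly jammed saturated packings, so that Conjecture \ref{Conj} is false in dimensions two and three.

\subsection{On the definition of strict jamming}

A \emph{packing} is a set $\Lambda\subset\R^d$ whose points are at mutual distance at least $1$. It is saturated if every point of $\R^d$ is at distance less than $1$ from $\Lambda$. A \emph{contact} is an unordered pair $xy$ of its points with $|x-y|=1$. A \emph{motion} assigns a velocity $\dot x\in\R^d$ to each $x\in\Lambda$. It is \emph{admissible} if
\[
\dot\ell(xy):=\langle \dot x-\dot y,x-y\rangle\geq0\quad\text{for every contact }xy,
\]
and \emph{trivial} if it is the restriction of an infinitesimal isometry.

For periodic packings there is a standard definition \cite{TS01,DTSC,CSS}. The packing is strictly jammed with respect to a lattice $\Gamma$ of periods if every admissible motion of the form $\dot x=Ax+(\Gamma\text{-periodic})$, where $A$ is a matrix with $\tr A\leq0$, is trivial. This first-order condition also excludes continuous unjamming motions. The definition can be carried over to non-periodic packings in several ways. To make our results independent of this choice, we impose the following three conditions at once.

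\begin{definition}\label{DefJam}
An invariant random packing $\Lambda$ is \emph{strictly jammed} if the following hold.
\begin{enumerate}
\item[(J1)] Almost surely, every finitely supported admissible motion is zero.
\item[(J2)] Almost surely, $\Lambda$ agrees on each ball with a saturated periodic packing which is strictly jammed with respect to \emph{every} lattice of its periods.
\item[(J3)] Consider any random admissible motion such that the joint law of $\Lambda$ and the relative velocities $\dot x-\dot y$ is translation invariant. If almost surely there is a matrix $A$ with
\begin{equation}\label{Strain}
\tr A\leq0\quad\text{and}\quad\sum_{x\in\Lambda\cap B_R}|\dot x-Ax|=o(R^{d+1}),
\end{equation}
then the motion is almost surely trivial.
\end{enumerate}
\end{definition}

\subsection{Jammed Meyerian point processes}

Our main result is the following.

\begin{theorem}[Jammed packings need not be hyperuniform]\label{Main}
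For $d\in\{2,3\}$ there is an ergodic random packing $\Lambda$ in $\R^d$ which is saturated and strictly jammed, and for which $\ANV(\Lambda)$ exists and lies in $(0,\infty)$. For $d=3$ its packing density can be arbitrarily close to $\pi/\sqrt{18}$.
\end{theorem}

The source of these examples is a local move which changes the number of balls but preserves saturation and jamming. Let $\Lambda_\emptyset$ be a $\Gamma$-periodic packing. Let $F_0\subset\Lambda_\emptyset$ and $F_1\subset\R^d\setminus\Lambda_\emptyset$ be finite sets whose points are distinct modulo $\Gamma$. For $S\subset\Gamma$ put
\[
\Lambda_S:=\bigl(\Lambda_\emptyset\setminus(S+F_0)\bigr)\cup(S+F_1).
\]
If $S$ is random with $\Gamma$-invariant law, and $U$ is an independent uniform point of a fundamental domain of $\Gamma$, then $S+U$ and $\Lambda_S+U$ are invariant point processes.

\begin{theorem}[Jamming does not constrain density fluctuations]\label{Switch}
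For $d\in\{2,3\}$ one can choose $\Gamma,\Lambda_\emptyset,F_0,F_1$ with $\#F_0\neq\#F_1$ such that $\Lambda_S+U$ is a saturated strictly jammed packing for every $\Gamma$-invariant random set $S\subset\Gamma$. Near $0$, its centered diffraction is that of $S+U$ multiplied by a fixed positive smooth function.
\end{theorem}

Each $\Lambda_S$ lies in finitely many cosets of $\Gamma$, so it is a Meyer set. Suitable choices of $S$ give Theorem \ref{Main} and the following stronger failures of hyperuniformity.

\begin{corollary}[Anti-hyperuniform jammed packings]\label{Anti}
Let $d\in\{2,3\}$. Among the ergodic, saturated and strictly jammed packings in $\R^d$ there is,
\begin{enumerate}[(i)]
\item for each $\beta\in(d,2d)$, one with $\Var(\#(\Lambda\cap B_R))\asymp R^\beta$;
\item for each positive function $\psi$ with $\psi(\eps)\to0$ as $\eps\to0$, a cut-and-project process whose centered diffraction satisfies $\varlimsup_{\eps\to0}\widehat\eta(B_\eps)/\psi(\eps)=\infty$.
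\end{enumerate}
\end{corollary}

\subsection{Jammed packings without Bragg peaks}

The packings above have an underlying lattice, and one might hope to save the conjecture by excluding crystals with defects and quasicrystals. This is not enough.

\begin{theorem}[A counterexample without Bragg peaks]\label{NoBragg}
There is a saturated strictly jammed random packing $\Lambda$ in $\R^2$ which is weakly mixing, so that its centered diffraction has no atoms, and which satisfies
\[
\varlimsup_{R\to\infty}R^{-3}\Var(\#(\Lambda\cap B_R))>0.
\]
\end{theorem}

All our examples have finitely many contact directions and more contacts than rigidity requires. They do not decide whether maximally random jammed packings are hyperuniform, and they leave the following open.

\begin{question}
Does Conjecture \ref{Conj} fail for a mixing packing with rotation invariant law? Does it fail in every dimension $d\geq4$?
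\end{question}

\subsection{Methods and related work}

We prove jamming by exhibiting a non-negative equilibrium stress with rigid support. This method goes back to Roth--Whiteley \cite{RW} and Connelly \cite{Con}. The construction of a stress from a reciprocal diagram, used in Section \ref{SecNoBragg}, goes back to Maxwell; see \cite{Aur}. It is also well known that independent defects destroy hyperuniformity \cite{KT}. What is new here are the packings.

In space, the move replaces three balls of the hexagonal close packing by one ball which remains trapped. Triple vacancies also occur in the strictly jammed, but unsaturated, tunneled crystals of \cite{TS07}. In the plane we first have to build a suitable host. It consists of triangular grains separated by rows of rhombi, and sliding along the rows is blocked by pentagons, whose shape comes from the Moser spindle. The move then splits a vacancy into two hexagonal holes, each too small for a disc. Split vacancies of this kind are familiar from the physics of square-triangle tilings.

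\subsection{Organization of the article}

Section \ref{SecPrel} contains a criterion for strict jamming. Sections \ref{SecSpace} and \ref{SecPlane} construct the local moves in space and in the plane. Section \ref{SecFluct} computes the fluctuations and proves Theorem \ref{Main}, Theorem \ref{Switch} and Corollary \ref{Anti}. Theorem \ref{NoBragg} is proved in Section \ref{SecNoBragg}.

\subsection{Notations and conventions}

The centered diffraction $\widehat\eta$ of $\Lambda$ is the measure with $\Var(\sum_{x\in\Lambda}\varphi(x))=\widehat\eta(|\widehat\varphi|^2)$ for bounded, compactly supported $\varphi$. We refer to \cite{BH} for this notion and for cut-and-project processes. We identify $\R^2$ with $\C$ and put $\zeta=e^{i\pi/3}$ and $\cE=\Z[\zeta]$. The identity $1=\zeta-\zeta^2$ is used constantly. We fix a smooth, radial, radially non-increasing function $\chi$ on $\R^d$ which is $1$ on $B_1$ and $0$ outside $B_2$.

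\section{Preliminaries on stresses and packings}\label{SecPrel}

\subsection{A criterion for strict jamming}

A \emph{stress} $\omega$ on a discrete set assigns a real weight to each pair $xy$ of its points at distance $1$. Weights that are not specified are zero. The stress is \emph{balanced} if $\sum_y\omega(xy)(x-y)=0$ at every point $x$. In this case
\begin{equation}\label{Work}
\sum_{xy}\omega(xy)\langle z_x-z_y,x-y\rangle=0
\end{equation}
for every finitely supported vector field $z$. We put $\chi_R(xy)=\frac12(\chi(x/R)+\chi(y/R))$.

\begin{definition}
A \emph{pressure} on a packing is a bounded, non-negative, balanced stress $\omega$ with the following properties.
\begin{enumerate}
\item[(P1)] The matrix $R^{-d}\sum_{xy}\chi_R(xy)\,\omega(xy)\,(x-y)\otimes(x-y)$ converges to a positive multiple of the identity as $R\to\infty$.
\item[(P2)] A motion with $\dot\ell(xy)=0$ whenever $\omega(xy)>0$ is trivial.
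\end{enumerate}
\end{definition}

\begin{proposition}[Jamming criterion]\label{Criterion}
Let $\omega$ be a pressure on a saturated packing $\Lambda$.
\begin{enumerate}[(i)]
\item Every finitely supported admissible motion is zero.
\item If $(\Lambda,\omega)$ is periodic, then $\Lambda$ is strictly jammed with respect to every lattice of its periods.
\item If $(\Lambda,\omega)$ is random with translation invariant law, then \textup{(J3)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{Work} the non-negative numbers $\omega(xy)\dot\ell(xy)$ sum to zero. By (P2) the motion is trivial, and being finitely supported it is zero.

For the other parts, consider an admissible motion satisfying \eqref{Strain}. Put $u_x=\dot x-Ax$ and $z_x=\chi(x/R)u_x$. For a contact $xy$ we have
\[
z_x-z_y=\chi_R(xy)(u_x-u_y)+O\bigl((|u_x|+|u_y|)/R\bigr),
\]
and the error vanishes unless $x,y\in B_{2R+1}$. By \eqref{Strain} the errors sum to $o(R^d)$. Hence \eqref{Work} and (P1) give, with some $c>0$,
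\begin{equation}\label{Small}
0\leq\sum_{xy}\chi_R(xy)\,\omega(xy)\,\dot\ell(xy)=cR^d\tr A+o(R^d)\leq o(R^d).
\end{equation}

(ii) Any two lattices of periods of $\Lambda$ are commensurable, so $\omega\dot\ell$ is periodic. It vanishes by \eqref{Small}, and (P2) applies.

(iii) Couple $\omega$ and the motion so that they are conditionally independent given $\Lambda$. Placing the mass $\min(1,\omega(xy)\dot\ell(xy))$ at the midpoint of each contact then gives an invariant random measure. Its intensity is zero by \eqref{Small} and bounded convergence. Thus $\omega\dot\ell=0$ almost surely, and (P2) applies.
\end{proof}

\begin{lemma}[Local modifications]\label{Local}
Let $\omega_\emptyset$ be a $\Gamma$-periodic balanced stress such that the sum of $\omega_\emptyset(xy)(x-y)\otimes(x-y)$ over one period is a positive multiple of the identity. Let $\kappa$ be a finitely supported balanced stress. Then for every $S\subset\Gamma$ the stress
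\begin{equation}\label{OmegaS}
\omega_S:=\omega_\emptyset+\sum_{\gamma\in S}\kappa(\,\cdot-\gamma)
\end{equation}
is bounded and balanced, and it satisfies \textup{(P1)}.
\end{lemma}

\begin{proof}
For $\omega_\emptyset$ the expression in (P1) is a Riemann sum. Moreover
\[
\sum_{xy}\kappa(xy)(x-y)\otimes(x-y)=\sum_x x\otimes\sum_y\kappa(xy)(x-y)=0.
\]
So each of the $O(R^d)$ relevant translates of $\kappa$ contributes $O(1/R)$ to the sum in (P1).
\end{proof}

\subsection{Packings from planar tilings}

Call a convex polygon \emph{good} if its sides have length $1$, its diagonals are longer than $1$, and each of its points is at distance less than $1$ from a vertex. The last condition holds on the convex hull of any set of vertices $x_j$ lying in an open unit disc. Indeed, if the disc has centre $o$ and $p=\sum\theta_jx_j$ is a convex combination, then $\sum\theta_j|x_j-p|^2\leq\sum\theta_j|x_j-o|^2<1$.

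\begin{lemma}\label{Tiling}
The vertices of an edge-to-edge tiling of the plane by good polygons form a saturated packing.
\end{lemma}

\begin{proof}
A vertex of a good polygon has distance at least $\sqrt3/2$ from each side not containing it. So the disc of radius $1/2$ about a vertex lies in the union of the polygons at that vertex. If two such discs overlapped, they would overlap inside a polygon having both centres as vertices, which is impossible. Saturation is immediate.
\end{proof}

To recognize tilings we use the following fact. If the oriented boundaries of a locally finite family of polygons cancel, then the sum of their indicator functions has zero gradient. Hence the family covers the plane with constant multiplicity.

\section{A local move in space}\label{SecSpace}

\subsection{The construction}

We write
\[
[z,k]:=\bigl(z/\sqrt3,\;k\sqrt{2/3}\bigr)\in\C\times\R,\qquad\text{so that}\quad|[z,k]|^2=\tfrac13(|z|^2+2k^2).
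\]
For $k\in\Z$ we say that $[z,k]$ lies in \emph{layer} $k$. For $j\in\{0,1,-1\}$ let $\cE_j=j+(1-\zeta^2)\cE$, a triangular lattice of spacing $\sqrt3$. Put $M=\{1,\zeta^2,\zeta^4\}$. Then $M$ and $-2M$ lie in $\cE_1$, and $-M$ lies in $\cE_{-1}$. Every point of $\C$ has distance at most $1$ from $\cE_1$, with equality exactly on $\cE_0\cup\cE_{-1}$.

\begin{construction}
Let $\Lambda_\emptyset$ be the hexagonal close packing
\[
\Lambda_\emptyset=\{[z,k]:z\in\cE_1,\ k\text{ odd}\}\cup\{[z,k]:z\in\cE_{-1},\ k\text{ even}\},
\]
and put
\[
\Gamma=\{[z,k]:z\in6\cE,\ k\in4\Z\},\qquad F_0=\{[-m,0]:m\in M\},\qquad F_1=\{[0,0]\}.
\]
\end{construction}

\begin{proposition}\label{PropSpace}
For every $S\subset\Gamma$ the set $\Lambda_S$ is a saturated packing. It carries a pressure of the form \eqref{OmegaS}, with $\omega_\emptyset$ and $\kappa$ independent of $S$.
\end{proposition}

\subsection{Proof of Proposition \ref{PropSpace}}

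\emph{Packing and saturation.} The only points of $\Lambda_\emptyset$ at distance less than $1$ from $[0,0]$ are those of $F_0$. So $\Lambda_S$ is a packing. The new ball touches the six balls at $[m,\pm1]$, $m\in M$.

The odd layers are unchanged. Every point of $\R^3$ has distance at most $1$ from their union, with equality only at the points $[z,k]$ with $k$ even and $z\in\cE_0\cup\cE_{-1}$. Suppose such a point is not in $\Lambda_S$. If $z\in\cE_{-1}$, then it was removed, and it has distance $1/\sqrt3$ from a new point. If $z\in\cE_0$, then it has distance $1/\sqrt3$ from the three points $[z-m,k]$, $m\in M$. These are all removed only if $[z,k]\in S\subset\Lambda_S$. Thus $\Lambda_S$ is saturated.

\smallskip
\emph{The stress.} Let $\omega_\emptyset$ be $1$ on contacts between different layers. On contacts within layer $k$ let it be $0$ if $4\mid k$, and $4/3$ otherwise. This stress is balanced by symmetry. Per ball, the contacts between layers contribute $\operatorname{diag}(\frac12,\frac12,2)$ to the matrix in Lemma \ref{Local}. The contacts within layers have mean weight $1$ and contribute $\operatorname{diag}(\frac32,\frac32,0)$. The sum is scalar.

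Define a stress $\kappa$ on $\Lambda_\emptyset\cup F_1$ as follows. It is $-1$ on the $18$ contacts between $F_0$ and the layers $\pm1$. For distinct $m,m'\in M$ and either choice of sign, it has the further values
\[
\begin{array}{lr@{\qquad\qquad}lr}
{[0,0]}\,[m,\pm1]: & 3, & [m',\pm1]\,[-m,\pm2]: & 1/2,\\
{[m,\pm1]}\,[m',\pm1]: & -5/6, & [-2m,\pm1]\,[-m,\pm2]: & -1,\\
{[-2m,\pm1]}\,[m',\pm1]: & 2/3, & [-m,\pm2]\,[-m',\pm2]: & -1/2.
\end{array}
\]
In layer $0$ it is balanced by symmetry. Up to symmetry three points $x$ remain, and at these the sum $\sum_y\kappa(xy)(x-y)$ is
\begin{align*}
x=[1,1]:&\quad -[1,2]+3[1,1]-\tfrac56[3,0]+\tfrac23[0,0]+\tfrac12[1,-2]=0,\\
x=[-2,1]:&\quad -[-1,1]+\tfrac23[-3,0]-[-1,-1]=0,\\
x=[-1,2]:&\quad \tfrac12[-1,2]-[1,1]-\tfrac12[-3,0]=0.
\end{align*}
The stress $\omega_S$ vanishes on all contacts of removed balls. It is therefore a balanced stress on $\Lambda_S$, and it satisfies (P1) by Lemma \ref{Local}.

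Only contacts within a layer $k\equiv2\pmod4$ can be changed by two translates of $\kappa$. Hence $\omega_S\geq0$, and $\omega_S\geq1/3$ except on two kinds of contacts: those within the layers $k\in4\Z$, and the $S$-translates of the contacts $[-2m,\pm1]\,[-m,\pm2]$.

\smallskip
\emph{Rigidity.} Consider a motion as in (P2). In each of the layers $1$ and $2$, the horizontal components of the velocities preserve all edges of a triangular lattice, so they form a planar infinitesimal isometry. After subtracting a trivial motion, they are $0$ on layer $1$ and $b+i\beta z$ at $[z,2]$, where $b\in\C$ and $\beta\in\R$.

The contacts between these layers project to the honeycomb graph on $\cE_1\cup\cE_{-1}$. Let $w(z)$ be the vertical velocity of the ball above $z$. For each edge $zz'$ of positive weight, in either orientation, the equation $\dot\ell=0$ reads
\[
\sqrt2\,(w(z')-w(z))=-\langle b,z'-z\rangle-\beta\langle iz,z'\rangle.
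\]
Summing around the hexagon centred at $0$ gives $\beta=0$. Each edge of weight zero lies on a hexagon whose other five edges have positive weight. So the edges of positive weight form a connected spanning graph, and $w(z)+\langle b,z\rangle/\sqrt2$ is constant. This says that the motion is trivial on the union of layers $1$ and $2$.

The same argument applies to layers $2$ and $3$. Hence the motion is trivial on each slab formed by layers $4k+1,4k+2,4k+3$. A ball in layer $4k$ has three linearly independent contacts of positive weight with each of the two adjacent slabs, so it moves with both. Since layer $4k$ is not contained in a line, all slabs move by the same infinitesimal isometry. This proves (P2).\qed

\section{A local move in the plane}\label{SecPlane}

\subsection{The polygons}\label{Polygons}

Put
\[
u=\frac{\sqrt{33}}9\approx0.63828,\qquad v=\frac56-\frac{\sqrt{33}}{18}\approx0.51419,
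\]
and
\[
g=u\zeta+v\zeta^2,\qquad g'=\zeta^4g,\qquad\delta=2-\zeta,\qquad f=g-g'+\delta.
\]
Since $u+2v=5/3$, we have
\begin{equation}\label{Vectors}
g'=v\zeta-(u+v)\zeta^2\quad\text{and}\quad f=(1+u-v)\zeta-\tfrac13\zeta^2.
\end{equation}
The formula $|x\zeta+y\zeta^2|^2=x^2+xy+y^2$ shows that $|g|=|g'|=|f|=1$. The arguments of $g,g',f$ are approximately $86.44^\circ$, $-33.56^\circ$ and $43.22^\circ$. In particular
\begin{equation}\label{Ratio}
r:=\langle ig,f\rangle/\langle ig',f\rangle\approx-0.70.
\end{equation}

Let $\Pi$ be the pentagon with consecutive sides $-\zeta^2,1,g,-g',-f$. It is convex and mirror symmetric. We call the vertex between the sides $1$ and $g$ its \emph{apex}, the two neighbours of the apex its \emph{shoulders}, and the other two vertices its \emph{feet}. The apex and the feet form a triangle with sides $\sqrt3,\sqrt3,1$.

\begin{lemma}\label{Good}
The following polygons are good: the unit triangle, the rhombus spanned by $1$ and $g$, the pentagon $\Pi$, and the two convex hexagons with sides $\pm1,\pm g,\pm\zeta$ and $\pm1,\pm g,\pm\zeta^2$.
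\end{lemma}

\begin{proof}
Except in the triangle, all angles exceed $60^\circ$, and the main diagonals of the hexagons exceed $1.4$. So all diagonals exceed $1$. The triangle and the rhombus lie in open unit discs. The pentagon lies in the disc of radius $3/\sqrt{11}$ whose boundary passes through its apex and feet. Each hexagon is the union of two congruent quadrilaterals, with vertices $0,1,1+\zeta,g$ and $0,-1,\zeta^2-1,g$ respectively. These lie within distance $0.99$ of $(1+\zeta)/2$ and $(\zeta^2-1)/2$ respectively.
\end{proof}

\subsection{The construction}

Let $H$ be the regular hexagon with vertices $7\zeta^j$. For $j\in\Z$ put
\[
h_j=7\zeta^2+j,\qquad m_j=h_j-\zeta^2=h_{j+1}-\zeta,\qquad x_j=h_j+g.
\]
The top side of $H$ is $h_0,\dots,h_7$, and the row below it is $m_{-1},\dots,m_7$. Let
\[
t=h_0+\zeta=h_1+\zeta^2=\zeta h_8,\qquad t'=x_2-g'=t+f.
\]
We use the following pieces:
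\begin{itemize}
\item the \emph{star}, which is the union of $H$ and the six rotations of the triangle $h_0h_1t$ by powers of $\zeta$;
\item the triangle $T$ with vertices $x_2$, $x_8$, $x_2+6\zeta$, whose centre is $c=x_6+2\zeta^2$;
\item the six rhombi $h_jh_{j+1}x_{j+1}x_j$ with $2\leq j\leq7$;
\item the pentagon $th_1h_2x_2t'$, which is a translate of $\Pi$.
\end{itemize}
The star and $T$ are subdivided into unit triangles. One computes
\[
\tau:=t+t'=(1-\zeta^4)c=15\zeta-12+(1+\zeta)g,\qquad|\tau|\approx15.47.
\]
Let $\Gamma=\tau\cE$, and let $G$ be the group of maps $z\mapsto\zeta^jz+\gamma$ with $\gamma\in\Gamma$. It contains the half-turn $z\mapsto\tau-z$, which exchanges $t$ and $t'$. It also contains the rotation $\varrho(z)=\zeta^4z+\tau$ about $c$, which preserves $T$ and maps $x_8,h_8$ to $x_2,t'$.

The distinct $G$-images of the pieces tile the plane edge-to-edge. To see this, note that the boundary of the star consists of six rotations of the path $t,h_1,\dots,h_8$. The first two edges of this path are shared with the pentagon, and the others with the rhombi. The bottom side of $T$ is shared with the rhombi. The pentagon shares $h_2x_2$ with the first rhombus, $x_2t'$ with the $\varrho$-image of the last rhombus, and $t't$ with its own image under the half-turn. So the boundaries cancel. The listed pieces lie in $B_{13}$ and $|\tau|>13$, so the multiplicity is $1$ near $0$, and hence everywhere.

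\begin{construction}
Put $y=m_3+g$. The union of the trapezoid $m_2m_4h_5h_2$ and the three rhombi above it is also tiled by the triangle $yx_4x_3$ and the two hexagons
\[
m_3m_4h_5x_5x_4y\quad\text{and}\quad m_2m_3yx_3x_2h_2.
\]
Changing to this tiling deletes the vertices $h_3,h_4$ and creates the vertex $y$. Make this change in all $G$-images of the region, and let $\Lambda_\emptyset$ be the resulting vertex set. Put $F_0=\{y\}$ and $F_1=\{h_3,h_4\}$.
\end{construction}

Thus $\Lambda_S$ arises by undoing the change at the $S$-translates of the region. By Lemmas \ref{Tiling} and \ref{Good} it is a saturated packing.

\begin{proposition}\label{PropPlane}
For every $S\subset\Gamma$ the packing $\Lambda_S$ carries a pressure of the form \eqref{OmegaS}, with $\omega_\emptyset$ and $\kappa$ independent of $S$.
\end{proposition}

The proposition rests on the following lemma.

\begin{lemma}\label{BaseStress}
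There is a $G$-invariant balanced stress $\omega_\emptyset$ on $\Lambda_\emptyset$ which is positive on every edge of the tiling, exceeds $1$ on the five edges at $m_3$, and takes the values $2,2v,2u$ on $ym_3,yx_3,yx_4$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropPlane} assuming Lemma \ref{BaseStress}]
Invariance under $G$ makes the matrix in Lemma \ref{Local} scalar. We define $\kappa=\kappa_1+\kappa_2$ as follows. On the edges $m_3h_3$, $m_3h_4$, $h_3h_4$ let $\kappa_1$ take the values
\[
2v,\qquad2u,\qquad-\frac{2uv}{u+v}.
\]
On their translates $yx_3$, $yx_4$, $x_3x_4$ by $g$ let it take the opposite values. On $m_3y$, $h_3x_3$, $h_4x_4$ let it take the values
\[
-2,\qquad\frac{2v}{u+v},\qquad\frac{2u}{u+v}.
\]
This stress is balanced because $g=u\zeta+v\zeta^2=(u+v)\zeta^2+u=(u+v)\zeta-v$. Let $\kappa_2$ be $-3/4$ on the six segments from $m_3$ to $m_3+\zeta^j$, and $3/4$ on the sides of the hexagon with vertices $m_3+\zeta^j$. This stress is balanced too.

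Now $\omega_S$ vanishes at the removed discs, so it is a balanced stress on $\Lambda_S$ satisfying (P1). Since $2uv/(u+v)<3/4<2v<2u$, it is positive on all edges of the tiling except the $S$-translates of $h_2h_3$ and $h_4h_5$, where it is zero.

Consider a motion as in (P2). Call the $G$-images of the star and of $T$ \emph{grains}. We count each image of $y$ with the adjacent image of $T$. The discs of a grain are the vertices of an edge-connected family of unit triangles with positive weights, so each grain moves rigidly. The parallel contacts $h_5x_5$ and $h_6x_6$ force the star and $T$ to have the same angular velocity, and a relative velocity orthogonal to $g$. After subtracting a rotation, every grain therefore moves by a translation.

Relative to $T$, the image of the star under $\varrho^j$ has velocity $\lambda_j\,i\zeta^{4j}g$ with $\lambda_j\in\R$, where $j\in\Z/3\Z$. The contact $\varrho^j(tt')$ gives $\lambda_{j+1}=r\lambda_j$, with $r$ as in \eqref{Ratio}. Since $r^3\neq1$, all $\lambda_j$ vanish. The same holds at every image of $T$, so the motion is trivial.
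\end{proof}

\subsection{Proof of Lemma \ref{BaseStress}}

We give the weights up to the action of $G$, in terms of two parameters $p,p'$ to be determined. Put $\eps=v(u-v)/(u+v)$, so that
\[
\frac{2v}{u+v}\,g=v(\zeta+\zeta^2)+\eps.
\]

\emph{Edges inside $H$.} An edge on a lattice line at distance $j\sqrt3/2$ from $0$, where $0\leq j\leq5$, gets the weight $\sigma_j$ given by
\begin{gather*}
\sigma_0=v,\qquad\sigma_1=(u+v)p-2-u,\qquad\sigma_2=\sigma_4=1+6v,\\
\sigma_3=u+v,\qquad\sigma_5=10u-2-2v.
\end{gather*}
The lines through $h_j$ in the directions $\zeta^2$ and $\zeta$ have indices $j$ and $7-j$. The lines of index $6$ are the rotations of the row $m_{-1},\dots,m_7$. On this row we use the weight $2+u$ to the left of $m_3$ and $2+v$ to the right. Thus $m_0h_1$ has weight $2+v$, and $m_6h_6$ has weight $2+u$. Finally, we add $\sigma_4$ to the four edges of the path $h_2,m_2,m_3,m_4,h_5$.

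\emph{The remaining edges at the star and at $y$.} These get the weights
\[
\begin{array}{ll@{\qquad}ll}
h_0h_1: & v, & h_2x_2,\ h_5x_5: & 10,\\
h_1h_2: & 2+2v, & h_6x_6: & p,\\
h_5h_6: & 2+12v-10u, & h_7x_7: & 2v/(u+v),\\
h_6h_7: & vp+12v-11u, & h_8x_8: & p',\\
h_0t: & a:=vp+12v-11u-\eps, & ym_3: & 2,\\
h_1t: & a':=(u+v)p-u+v, & yx_3: & 2v,\\
tt': & q:=3((u+v)p'-a'), & yx_4: & 2u.
\end{array}
\]

\emph{Edges of $T$.} An edge at distance $j\sqrt3/2$ from the side of $T$ parallel to it gets the weight $v,\,u,\,5(u+v),\,u,\,v$ for $j=1,\dots,5$ respectively. We add $(u+v)p-2u$ to the two edges between $x_6$ and $c$. The edge $x_jx_{j+1}$ gets the weight $b_j$, where $b_2=(u+v)p'-10v$ and
\begin{equation}\label{Increments}
(b_j-b_{j-1})_{j=3,\dots,7}=\bigl(-v,\ u,\ 5(u-v),\ u(p-1),\ \eps\bigr).
\end{equation}

\emph{Balance.} Consider an interior lattice point of $H$ or $T$ which is not an image of $m_2,m_3,m_4$ or $c$. Opposite edges at this point have equal weights, so the stress is balanced there. At $c$ it is balanced by symmetry, at $y$ by the definition of $g$, and at $m_2$ and $m_4$ because $\zeta-\zeta^2-1=0$. At $m_3,h_1,h_2,h_5,h_6,h_7$ the conditions are, in this order,
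\begin{align*}
(u-v)+(u+v)\zeta+(u+v)\zeta^2&=2g,\\
-(2+v)+(2+v)\zeta+\sigma_1\zeta^2&=a'\zeta^2,\\
(2+2v)+\sigma_5\zeta+(2+12v)\zeta^2&=10g,\\
-(2+12v-10u)+(2+12v)\zeta+\sigma_5\zeta^2&=10g,\\
(2+u-vp)+\sigma_1\zeta+(2+u)\zeta^2&=pg,\\
\eps+v\zeta+v\zeta^2&=\tfrac{2v}{u+v}\,g.
\end{align*}
Each follows by substituting $1=\zeta-\zeta^2$ in the first term. At $x_3,\dots,x_7$ the non-horizontal edges contribute
\begin{gather*}
2v\zeta^2-v(\zeta+\zeta^2),\qquad2u\zeta-u(\zeta+\zeta^2),\qquad10g-5(u+v)(\zeta+\zeta^2),\\
pg-u\zeta-((u+v)p-u)\zeta^2,\qquad\tfrac{2v}{u+v}\,g-v(\zeta+\zeta^2).
\end{gather*}
These are exactly the real numbers in \eqref{Increments}, as required.

Only the orbits of $t$ and $x_2$ remain. There the conditions are
\[
a\zeta+a'\zeta^2=qf-p'g'\quad\text{and}\quad b_2+b_7\zeta=10g+p'g'.
\]
By \eqref{Vectors} and the definitions of $q$ and $b_2$, they reduce to
\[
a=(1+u-v)q-vp'\quad\text{and}\quad b_7=10(u+v)-up'.
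\]
This is a linear system for $p,p'$. With coefficients rounded to four decimals it reads
\[
4.4007\,p-3.3723\,p'=1.3247,\qquad0.6383\,p+1.7908\,p'=16.5050.
\]
It is non-singular, and we let $(p,p')$ be its exact solution. Then $5.78<p<5.79$ and $7.15<p'<7.16$.

\emph{Positivity.} These bounds give $\sigma_1>4$, $a>2$, $a'>6$, $q>5$, $b_2>3$ and $(u+v)p-2u>5$. Also $\sigma_5>3$ and $2+12v-10u>1$. Hence all weights are positive. Since $u+v>1$, those at $m_3$ exceed $1$.\qed

\section{Density fluctuations}\label{SecFluct}

Let $\Gamma,\Lambda_\emptyset,F_0,F_1$ be as in Section \ref{SecSpace} or Section \ref{SecPlane}. Write $V$ for the covolume of $\Gamma$ and $\Gamma^\perp$ for its dual lattice. Let $D=\sum_{x\in F_1}\delta_x-\sum_{x\in F_0}\delta_x$. Its total mass $\Delta=\widehat D(0)$ is $-2$ in space and $1$ in the plane.

Given a $\Gamma$-invariant random set $S\subset\Gamma$, let $\theta$ be the probability that $0\in S$. Let $\sigma$ be the spectral measure of the stationary field $1_S-\theta$, regarded as a $\Gamma^\perp$-periodic measure on $\R^d$.

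\begin{lemma}[Diffraction formula]\label{Diff}
The centered diffraction of $\Lambda_S+U$ is
\[
\widehat\eta=V^{-2}|\widehat D|^2\sigma+\sum_{\xi\in\Gamma^\perp\setminus\{0\}}c_\xi\delta_\xi
\]
with bounded coefficients $c_\xi\geq0$. Moreover, with $\varphi_R(z)=\int1_{B_R}(z+x)\,dD(x)$,
\begin{equation}\label{VarFormula}
\Var\bigl(\#((\Lambda_S+U)\cap B_R)\bigr)=\bE\Bigl|\sum_{\gamma\in\Gamma}(1_S(\gamma)-\theta)\varphi_R(\gamma+U)\Bigr|^2+O(R^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
The counting measure of $\Lambda_S$ is the sum of a deterministic $\Gamma$-periodic measure and the centered measure $D*\sum_\gamma(1_S(\gamma)-\theta)\delta_\gamma$. Conditioning on $U$ shows that their translates by $U$ are uncorrelated. Parseval's identity in the variable $U$ gives the two terms of $\widehat\eta$. The periodic part contributes $O(R^{d-1})$ to the number variance, because $|\widehat{1_{B_R}}(\xi)|^2\ll R^{d-1}|\xi|^{-d-1}$.
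\end{proof}

\begin{proof}[Proof of Theorem \ref{Switch}]
By Sections \ref{SecSpace} and \ref{SecPlane}, each $\Lambda_S$ is a saturated packing with a pressure $\omega_S$ that depends equivariantly on $S$. Proposition \ref{Criterion} gives (J1) and (J3). It also gives (J2), since $S$ agrees on any given ball with a periodic set. The proof of Lemma \ref{Diff} shows that the centered diffraction of $S+U$ equals $V^{-2}\sigma$ near $0$. The last assertion follows, with the factor $|\widehat D|^2$.
\end{proof}

If $S$ is ergodic under $\Gamma$, then $\Lambda_S+U$ is ergodic. This is the case in all the examples below. Note also that $\varphi_R$ is uniformly bounded and equals $\Delta\cdot1_{B_R}$ outside a shell of bounded thickness about $\partial B_R$.

\begin{proof}[Proof of Theorem \ref{Main}]
Put each point of $\Gamma$ in $S$ independently with probability $\theta\in(0,1)$. The main term in \eqref{VarFormula} is then $\theta(1-\theta)V^{-1}\int\varphi_R^2$. Hence
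\[
\ANV(\Lambda_S+U)=\theta(1-\theta)\Delta^2/V.
\]
In space, the packing density tends to that of the hexagonal close packing as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Anti}]
(i) The function $(1+|\gamma|^2)^{-(2d-\beta)/2}$ is a mixture of Gaussians, so it is the covariance of a centered mixing Gaussian field on $\Gamma$. Let $S$ be the set where this field is positive. By the arcsine formula, the covariance of $1_S$ is comparable to $(1+|\gamma|)^{\beta-2d}$. In \eqref{VarFormula}, the pairs of points in $B_R$ away from the shell contribute $\asymp R^\beta$. The other pairs contribute $O(R^{\beta-1})$.

(ii) Choose $\eps_n\to0$ with $\psi(\eps_n)\leq n^{-3}$. Points of odd order are dense in $\R^d/\Gamma^\perp$. So by Baire's theorem there is an $\alpha\in\R^d$, of infinite order modulo $\Gamma^\perp$, whose multiple $n\alpha$ has distance less than $\eps_n$ from $\Gamma^\perp$ for infinitely many odd $n$. With $z$ uniform in $\R/\Z$, put
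\[
S=\{\gamma\in\Gamma:z+\langle\alpha,\gamma\rangle\in[0,1/2)+\Z\}.
\]
For odd $n$, the measure $\sigma$ has mass $(\pi n)^{-2}$ at each point of $n\alpha+\Gamma^\perp$. By Lemma \ref{Diff} we get $\widehat\eta(B_{\eps_n})\gg n^{-2}\geq n\psi(\eps_n)$ infinitely often.

Let $\Gamma'$ be the group generated by $\Gamma$, $\Lambda_\emptyset$ and $F_1$. Then $\Lambda_S+U$ is a cut-and-project process with internal space $\R/\Z\times\Gamma'/\Gamma$, where the second factor is discrete. Its lattice is $\{(x,\langle\alpha,x\rangle,x+\Gamma):x\in\Gamma'\}$, and its window is a finite union of circles and half-circles.
\end{proof}

\section{A jammed packing without Bragg peaks}\label{SecNoBragg}

We use the polygons of Section \ref{Polygons} again, but now we let the sizes of the grains vary.

\subsection{The construction}

Fix sequences $a_k\in\{1,2\}$ and $b_l\in\{3,4\}$, indexed by $\Z$, with $a_{2k}=a_{2k+1}$ and $b_{2l}=b_{2l+1}$. Call $(k,l)$ even or odd according to the parity of $k+l$. Put $\delta_{kl}=0$ in the even case and $\delta_{kl}=\delta$ in the odd case. Define points $z_{kl}$ by $z_{00}=0$ and
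\[
z_{k+1,l}=z_{kl}+a_k+g'+\delta_{kl},\qquad z_{k,l+1}=z_{kl}+b_l\zeta+g+\delta_{kl}.
\]

\begin{construction}
For each $(k,l)$ write $z=z_{kl}$, $a=a_k$, $b=b_l$, and take the following pieces.
\begin{itemize}
\item A \emph{grain}, subdivided into unit triangles. In the even case it is the parallelogram $z+[0,a]+[0,b]\zeta$. In the odd case it is the parallelogram $z+[0,a+2]+[0,b-1]\zeta$, with two unit triangles attached whose outer vertices are $z+b\zeta$ and $z+a+\delta$.
\item A \emph{horizontal row} $z+[0,a]-[0,1]g$ of $a$ rhombi, and a \emph{slanted row} $z+[0,b]\zeta-[0,1]g'$ of $b$ rhombi. Their edges parallel to $g$ or $g'$ are called \emph{rungs}.
\item A \emph{crossing}. In the odd case it is the parallelogram $z-[0,1]g-[0,1]g'$. Since $|g+g'|=1$, it splits into two unit triangles. In the even case the crossing consists of two pentagons. The first is the translate of $\Pi$ with apex $z-g$, shoulders $z$ and $z-g-1$, and feet $z-g'$ and $z-g-\delta$. The second is its image under the half-turn exchanging the feet.
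\end{itemize}
Let $\Lambda(a,b)$ be the set of all vertices.
\end{construction}

By the recursion for $z_{kl}$, the horizontal row joins the grains $(k,l-1)$ and $(k,l)$, and the slanted row joins the grains $(k-1,l)$ and $(k,l)$. The rows use the whole boundary of each even grain. Of each odd grain they leave two paths of length two, each running from an apex through a shoulder to a foot of a pentagon. The end rungs of the rows are the remaining sides of the crossings. Thus the boundaries cancel.

For even integers $k,l$, let $C_{kl}$ be the parallelogram at $z_{kl}$ spanned by
\[
U_k=2a_k+2g'+\delta\quad\text{and}\quad V_l=2b_l\zeta+2g+\delta.
\]
These \emph{cells} tile the plane. The pieces with indices in $\{k,k+1\}\times\{l,l+1\}$ have total area $A(a_k,b_l)$, and their grains have $N(a_k,b_l)$ vertices, where
\begin{align*}
A(a,b)&=\tfrac{\sqrt3}2\bigl(4ab-2a+4b+4+4(u+v)(a+b)\bigr)+\sqrt{11},\\
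N(a,b)&=4ab+2a+8b+6.
\end{align*}
Here we used that $\Pi$ has area $\sqrt3/2+\sqrt{11}/4$. Expanding $\det(U_k,V_l)$ shows that $C_{kl}$ also has area $A(a_k,b_l)$. So the pieces cover the plane with multiplicity $1$. By Lemmas \ref{Tiling} and \ref{Good}, $\Lambda(a,b)$ is a saturated packing.

Let $P$ be the law under which the $a_{2k}$ and $b_{2l}$ are independent and uniform. Equip the space of triples $(a,b,x)$ with $x\in C_{00}$ with the normalized product of $P$ and Lebesgue measure. The group $\R^2$ acts by moving $x$ and reindexing the cells. This action preserves the measure. It is ergodic, because the action of $\Z^2$ by the two shifts is ergodic for $P$. We put $\Lambda=\Lambda(a,b)-x$.

Theorem \ref{NoBragg} follows from three lemmas.

\begin{lemma}\label{GridPressure}
Each $\Lambda(a,b)$ carries a pressure which depends measurably and equivariantly on $(a,b)$.
\end{lemma}

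\begin{lemma}\label{GridMixing}
The action of $\R^2$ is weakly mixing.
\end{lemma}

\begin{lemma}\label{GridVariance}
We have $\Var\bigl(\sum_{z\in\Lambda}\chi(z/R)\bigr)\gg R^3$ for large $R$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{NoBragg} assuming Lemmas \ref{GridPressure}--\ref{GridVariance}]
Lemma \ref{GridPressure} and Proposition \ref{Criterion} give (J1) and (J3). Approximating $a$ and $b$ by periodic sequences gives (J2). An atom of $\widehat\eta$ would give a non-constant eigenfunction, which Lemma \ref{GridMixing} excludes. Finally, $\chi(\cdot/R)$ is an average of indicators of balls with radii in $[R,2R]$. By Minkowski's inequality, a number variance of order $o(R^3)$ would contradict Lemma \ref{GridVariance}.
\end{proof}

\subsection{Proof of Lemma \ref{GridPressure}}

Let $w$ be a real function on the vertices. A \emph{centre} of a polygon $Q$ is a point $c_Q$ such that $|x-c_Q|^2+w(x)$ is the same for all vertices $x$ of $Q$.

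\smallskip
\emph{Step 1: from centres to a stress.} Suppose that every polygon of the tiling has a centre in its interior. If $Q$ and $Q'$ share an edge $e$, then $c_Q$ and $c_{Q'}$ have the same orthogonal projection $p_e$ to the line of $e$, and they lie on opposite sides of it. Put $\omega(e)=|c_Q-c_{Q'}|>0$. The vectors $c_{Q'}-c_Q$ sum to zero around each vertex. Rotating them by a right angle shows that $\omega$ is balanced.

Let $o_e$ be the midpoint of $e$ and $n_e$ the outer unit normal of $Q$ at $e$. By the divergence theorem,
\[
\Vol_2(Q)\,I=\sum_{e\subset\partial Q}(o_e-c_Q)\otimes n_e=\sum_{e\subset\partial Q}\bigl(|p_e-c_Q|\,n_e\otimes n_e+(o_e-p_e)\otimes n_e\bigr).
\]
The last term has opposite values for the two polygons at $e$. Multiplying by $\chi(c_Q/R)$ and summing over $Q$ therefore gives
\[
\sum_e\chi_R(e)\,\omega(e)\,n_e\otimes n_e=R^2\Bigl(\int\chi\Bigr)I+O(R).
\]
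After a rotation by a right angle this is (P1).

\smallskip
\emph{Step 2: the choice of $w$.} Put
\[
s=u-v\approx0.1241,\qquad\mu=\tfrac12-\tfrac1{2\sqrt{33}}\approx0.4130,\qquad\nu=3\mu-1\approx0.2389.
\]
The feet and shoulders of $\Pi$ project to its axis at distances $\sqrt{11}/2$ and $\mu\sqrt{11}/2$ from the apex. Consequently, for any $\lambda$, the values
\begin{equation}\label{PentagonWeights}
w(\text{apex})=-\nu-\mu\lambda,\qquad w(\text{shoulder})=0,\qquad w(\text{foot})=-\nu+(1-\mu)\lambda
\end{equation}
give a centre on the axis, at distance $(3+\lambda)/\sqrt{11}$ from the apex. Adding an affine function to $w$ moves the centre by half of its gradient.

At the crossing $(k,l)$ write $\bar a=(a_{k-1}+a_k)/2$ and $\bar b=(b_{l-1}+b_l)/2$. If the crossing is even, we use \eqref{PentagonWeights} on both pentagons with $\lambda=s(\bar a+\bar b)$. We then add $L(x-o)$, where $o$ is the midpoint of the feet and $L$ is the linear form with
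\[
L(g)=\mu s(a_k-\bar a),\qquad L(g')=-(1-\mu)s(b_l-\bar b).
\]
The gradient of $L$ has length less than $0.063$.

Each rung joins an odd grain to an even grain. Its \emph{jump} is the value of $w$ at its odd end minus the value at its even end. Our choice gives the following jumps at the even crossing:
\begin{align*}
-\nu-\mu s(a+\bar b)&\quad\text{for a horizontal row of length }a,\\
-\nu+(1-\mu)s(\bar a+b)&\quad\text{for a slanted row of length }b.
\end{align*}
A parallelogram has a centre exactly when the alternating sum of $|x|^2+w(x)$ over its vertices vanishes. Now $2\langle1,g\rangle=s=-2\langle\zeta,g'\rangle$. So the rhombi have centres exactly when, moving away from the even crossing, the jump increases by $s$ at each step in horizontal rows and decreases by $s$ in slanted rows. We prescribe all jumps by this rule.

At an odd crossing $(k,l)$ the jumps of the horizontal and slanted rows are then, respectively,
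\[
-\nu+s((1-\mu)a-\mu\bar b)\quad(a=a_{k-1},a_k),\qquad
-\nu+s((1-\mu)\bar a-\mu b)\quad(b=b_{l-1},b_l).
\]
The first two have the same sum as the last two. This is precisely the condition for the four jumps to come from values of $w$ at the four vertices of the crossing. We normalize these values so that the two in even grains sum to zero. These two then have modulus at most $s/4$.

We have now defined $w$ at the corners of the even grains, and we put $w=0$ at their other vertices. The jumps determine $w$ at the odd ends of all rungs. At the interior vertices of the odd grains we put $w=-2/5$.

\smallskip
\emph{Step 3: the centres are interior.} Since $1\leq a_k\leq2$ and $3\leq b_l\leq4$, the formulas of Step 2 give the following bounds.
\begin{itemize}
\item All jumps lie in $[-0.55,0.20]$, and those at odd crossings lie in $[-0.38,-0.24]$.
\item We have $|w|\leq0.08$ on even grains, at shoulders, and at the neighbour of each foot along its slanted row. At feet $0\leq w\leq0.24$, and at apexes $-0.63\leq w\leq-0.36$.
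\item Along either side of a row, $w$ changes by at most $0.24$ per step.
\item On the boundary of the parallelogram of an odd grain, $-0.63\leq w\leq0.08$.
\end{itemize}

The centre of a unit triangle $xyz$ has signed distance $(1+2w(x)-w(y)-w(z))/(2\sqrt3)$ from the side $yz$. It is therefore interior if $w$ varies by less than $1/2$ on the triangle. By the bounds above, this covers every triangle except those formed by an apex, a shoulder and an interior vertex of an odd grain. For these the three numerators are also positive. The smallest lower bound is $1-2\cdot0.63-0.08+0.4=0.06$.

The centre of a rhombus projects to a point at distance at most $0.28$ from the midpoint of each side. The angles of the rhombus are within $4^\circ$ of a right angle, so the centre is interior. The centre of a pentagon lies within $0.04$ of a point of the axis whose distance from the apex is between $1.05$ and $1.13$. So it lies inside the triangle formed by the apex and the feet. Thus Step 1 applies.

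\smallskip
\emph{Step 4: rigidity.} Consider a motion as in (P2). Each grain moves rigidly, and each row has at least two parallel rungs. So after subtracting a rotation, the grain $(k,l)$ moves by a translation $t_{kl}$, and the relative velocity across each row is orthogonal to its rungs. Going around a crossing, and using the linear independence of $ig$ and $ig'$, we find real numbers $\alpha_k,\beta_l$ with
\[
t_{kl}-t_{k-1,l}=\alpha_k\,ig',\qquad t_{kl}-t_{k,l-1}=\beta_l\,ig.
\]
The diagonal of an odd crossing $(k,l)$ gives $\alpha_k=\beta_l$. The contact between the feet of an even crossing gives $\alpha_k=r\beta_l$. Hence $\alpha_0=r\beta_0=r\alpha_1=r^2\beta_1=r^2\alpha_0$. By \eqref{Ratio} we get $\alpha_0=0$, and then all $\alpha_k$ and $\beta_l$ vanish.\qed

\subsection{Proof of Lemma \ref{GridMixing}}

Write $e(x)=\exp(2\pi i\langle\xi,x\rangle)$. An eigenfunction of modulus $1$ with frequency $\xi$ has the form $e(x)\psi(a,b)$. If $\mathsf S$ denotes the shift by two steps, then
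\[
\psi(\mathsf S^na,b)\,\overline{\psi(a,b)}=e(U_0)\,e(U_2)\cdots e(U_{2n-2}).
\]
Approximate $\psi$ in $L^2$ by a function of finitely many coordinates. For large $n$, the left side is then arbitrarily close to a function that does not depend on some $a_{2k}$ with $0<k<n$. So $e(U_k)$ does not depend on $a_k$. Its value is then an eigenvalue of a Bernoulli shift, so $e(U_k)=1$. In the same way $e(V_l)=1$.

It follows that $\langle\xi,\cdot\rangle$ is rational on $1$, $\zeta$, $g$ and $g'$. But $g=\frac56\zeta^2+\frac{\sqrt{33}}{18}(1+\zeta)$. Hence $\xi$ is orthogonal to both $1+\zeta$ and $\zeta^4(1+\zeta)$, which gives $\xi=0$.\qed

\subsection{Proof of Lemma \ref{GridVariance}}

In this proof all indices $k,l$ are even, and expectations refer to $P$. The intensity of $\Lambda$ is
\[
\rho=N(\tfrac32,\tfrac72)/A(\tfrac32,\tfrac72)\approx1.0651.
\]
The function $E=N-\rho A$ has mean zero. The difference $E(2,b)-E(1,b)$ is approximately $0.52$ for $b=3$ and $0.83$ for $b=4$. Summing cell by cell gives, uniformly in $(a,b,x)$,
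\begin{equation}\label{Cells}
\sum_{z\in\Lambda}\chi(z/R)-\rho R^2\int\chi=Y+O(R),\qquad Y:=\sum_{k,l}\chi(z_{kl}/R)\,E(a_k,b_l).
\end{equation}

Fix $k$ with $0\leq k\leq cR$, where $c>0$ is a small constant. Change $a_k=a_{k+1}$ from $1$ to $2$. The terms of $Y$ with first index $k'<k$ are unaffected. The terms with first index $k$ increase, in total by $\gg R$. A term with first index $k'>k$ changes by
\[
\Phi(z_{k'l})\,E(a_{k'},b_l),\qquad\text{where}\quad\Phi(z)=\chi((z+2)/R)-\chi(z/R).
\]
The gradient of $\Phi$ is $O(R^{-2})$. The point $z_{k'l}$ lies at bounded distance from a point which is independent of $(a_{k'},b_l)$. Since $E$ has mean zero, the expected change of this term is $O(R^{-2})$. Only $O(R^2)$ terms can be non-zero, so
\[
\bE[Y\mid a_k=2]-\bE[Y\mid a_k=1]\gg R.
\]
The variables $a_k$ are independent, so Bessel's inequality gives $\bE[Y^2]\gg R^3$. Under the invariant measure, the law of $(a,b)$ has a density with respect to $P$ that is bounded below. The lemma now follows from \eqref{Cells}.\qed

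\end{document}
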